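# A short proof of Gabdullin's bound for sets avoiding squares in $\mathbb Z_m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ be squarefree with $n$ odd prime divisors, and let $A\subset\mathbb Z_m$ be such that $A-A$ contains no nonzero square. Gabdullin proved that $|A|\le (3n)^{3n/2}\sqrt m$. We give a half-page, self-contained proof of the stronger bound $|A|\le n^n\sqrt m$. A variant of the argument also sharpens a later theorem of Ford and Gabdullin.

## 1. Introduction

Throughout, $m$ is squarefree and $n$ is the number of its odd prime divisors. A set $A\subset\mathbb Z_m$ *avoids squares* if $A-A$ contains no nonzero square of $\mathbb Z_m$. We write $e(x)=e^{2\pi i x}$ and use the convention $0^0=1$.

### Known results

Let $A$ avoid squares. Matolcsi and Ruzsa proved that $|A|\le\sqrt m$ when all prime divisors of $m$ are $1 \pmod 4$; see the accounts in [3, 4]. For all squarefree $m$, Gabdullin [4] proved
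$$|A|\le (3n)^{3n/2}\sqrt m. \tag{1}$$
Ford and Gabdullin [3, Theorem 1.1] later proved
$$|A|\le (10\,\omega(m))^{2\omega(m)}\sqrt{m/q}. \tag{2}$$
Here $\omega(m)$ counts all prime divisors of $m$. To define $q$, let $k$ be the number of prime divisors of $m$ that are $3\pmod 4$. Then $q$ is the least of these primes if $k$ is odd, and $q=1$ if $k$ is even.

The proofs of (1) and (2) follow the same scheme, and I know of no other proof of either. They induct on the number of primes. The product $\prod_p\bigl(1+(\frac{a-b}{p})\bigr)$ is expanded into $2^n$ characters, and each nontrivial character sum is bounded using Cauchy–Schwarz and two applications of the induction hypothesis. The resulting nested sums over sets of primes are then estimated numerically.

There has been recent progress on the corresponding problem for subsets of $\{1,\dots,N\}$. Fan and Lott used positive exponential sums to obtain the bound $O(N\exp(-c\sqrt{\log N\log\log N}))$; see [2, §1]. A preprint of OpenAI [7] gives $O(N^{1-c})$ with an extremely small $c>0$. These bounds apply to $\mathbb Z_m$ with $N=m$, but they do not imply (1).

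### What is new

**Theorem 1.** *If $m$ is squarefree and $A\subset\mathbb Z_m$ avoids squares, then*
$$|A|\le n^n\sqrt m .$$

Since $n^n\le(3n)^{3n/2}$, this contains (1) for every squarefree $m$. The main contribution is the proof, which is given in full in Section 2. It needs no induction, no Cauchy–Schwarz, no estimates of sums over sets of primes, and no distinction between primes modulo $4$. It uses only the Chinese remainder theorem, Fourier inversion modulo $p$, and the modulus of a Gauss sum, which we compute in one line.

Section 3, which is not needed for Theorem 1, adapts the argument to sharpen (2).

**Theorem 2.** *Under the same hypotheses, with $k$ and $q$ as above,*
$$|A|\le k^k\sqrt{m/q}.$$

The case $k=0$ is the Matolcsi–Ruzsa bound.

### The idea and its sources

The framework is the standard positivity argument of Delsarte [1] and Kamae–Mendès France [5]. For cubes, it has been applied with products of local weights whose Fourier coefficients are real and nonnegative [6, 2]. For squares, the obstacle is that Gauss sums modulo primes $3\pmod4$ are not real.

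We start from Gabdullin's product and add a mass $n\sqrt p$ at zero to the factor belonging to $p$. This does not make the local Fourier coefficients real, but it puts each within an angle $\pi/(2n)$ of the positive real axis. A product of $n$ of them then has nonnegative real part, which is all the positivity argument needs.

I know the work of Fan and Lott only through the summary in [2], and a related control of phases may occur there. The novelty claimed here is the short proof of (1) and the two sharper bounds.

## 2. Proof of Theorem 1

If $n=0$, then $m\le2$, every residue is a square, and $|A|\le1$. So assume $n\ge1$ and $A\ne\varnothing$. Let $p$ run over the odd prime divisors of $m$. For $x\in\mathbb Z_m$ put
$$w_p(x)=\#\{y\in\mathbb Z_p:\ y^2\equiv x \ (\mathrm{mod}\ p)\}+n\sqrt p\cdot\mathbf 1_{p\mid x},\qquad W(x)=\prod_p w_p(x).$$

**Step 1: support.** If $a,b\in A$ are distinct, then $a-b$ is not a square modulo $m$. By the Chinese remainder theorem, it is not a square modulo some prime $p\mid m$, and this prime is necessarily odd. Then $w_p(a-b)=0$, so $W(a-b)=0$.

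**Step 2: Fourier coefficients.** Fourier inversion modulo $p$ gives
$$w_p(x)=\sum_{r\in\mathbb Z_p}c_p(r)\,e(rx/p),\qquad c_p(r)=\frac{n\sqrt p+G_p(r)}{p},\qquad G_p(r)=\sum_{y\in\mathbb Z_p}e(-ry^2/p).$$
We have $c_p(0)=1+n/\sqrt p>0$. For $r\neq0$, the substitution $u=z-y$, $v=z+y$ gives
$$|G_p(r)|^2=\sum_{y,z\in\mathbb Z_p}e\bigl(r(z^2-y^2)/p\bigr)=\sum_{u,v\in\mathbb Z_p}e(ruv/p)=p,$$
so $\sqrt p\,c_p(r)$ lies on the circle with centre $n$ and radius $1$. Hence every $c_p(r)$ is either zero or satisfies
$$|\arg c_p(r)|\le\arcsin\frac1n\le\frac{\pi}{2n}.$$
Multiplying out the $n$ expansions, we get
$$W(x)=\sum_{\mathbf r}C(\mathbf r)\,e(\theta_{\mathbf r}x),\qquad C(\mathbf r)=\prod_p c_p(r_p),\qquad \theta_{\mathbf r}=\sum_p\frac{r_p}{p},$$
where $\mathbf r=(r_p)$ runs over $\prod_p\mathbb Z_p$. Arguments add under multiplication, so $\operatorname{Re}C(\mathbf r)\ge0$ for every $\mathbf r$.

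**Step 3: counting.** By Steps 1 and 2, taking real parts and then keeping only the term $\mathbf r=\mathbf 0$,
$$|A|\,W(0)=\sum_{a,b\in A}W(a-b)=\sum_{\mathbf r}\operatorname{Re}C(\mathbf r)\,\Bigl|\sum_{a\in A}e(\theta_{\mathbf r}a)\Bigr|^2\ \ge\ C(\mathbf 0)\,|A|^2 .$$
Since $1+n\sqrt p\le n^2+n\sqrt p=n\sqrt p\,(1+n/\sqrt p)$, we conclude that
$$|A|\le\frac{W(0)}{C(\mathbf 0)}=\prod_p\frac{1+n\sqrt p}{1+n/\sqrt p}\le\prod_p n\sqrt p\le n^n\sqrt m. \qquad\blacksquare$$

## 3. Proof of Theorem 2

Again assume $A\neq\varnothing$. Step 3 proves
$$|A|\le W(0)/C(\mathbf 0) \tag{3}$$
for any real function $W(x)=\sum_{\mathbf r}C(\mathbf r)e(\theta_{\mathbf r}x)$ that vanishes on the non-squares of $\mathbb Z_m$, provided $C(\mathbf 0)>0$ and $\operatorname{Re}C(\mathbf r)\ge0$ for all $\mathbf r$. The function $W$ itself may take negative values.

For real $t$, define $w_{p,t}$ and $c_{p,t}$ as in Section 2, with the mass $t\sqrt p$ in place of $n\sqrt p$. Let $Q$ be the set of the $k$ prime divisors of $m$ that are $3\pmod4$, and let $M$ be their product. Put
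$$W_t=\prod_{\substack{p\mid m\\ p\equiv1\ (4)}}w_{p,1}\ \prod_{p\in Q}w_{p,t}.$$
As in Step 1, $W_t$ vanishes on the non-squares.

For $r\ne0$ we have $G_p(r)=\sum_x\bigl(\frac xp\bigr)e(-rx/p)$, and therefore $\overline{G_p(r)}=\bigl(\frac{-1}p\bigr)G_p(r)$. Thus $G_p(r)=\pm\sqrt p$ if $p\equiv1\pmod4$, and $G_p(r)$ is purely imaginary if $p\in Q$.

In particular, for $p\equiv1\pmod 4$ every $c_{p,1}(r)$ is real and nonnegative, and $w_{p,1}(0)/c_{p,1}(0)=\sqrt p$. These primes preserve the positivity condition and together contribute a factor of at most $\sqrt{m/M}$ to (3). We omit them from now on. It remains to obtain a factor of at most $k^k\sqrt{M/q}$ from the primes in $Q$.

**Even $k$.** Take $W=W_k$. If $k=0$, the factor is $1$. Otherwise the argument of Section 2, with $k$ in place of $n$, gives positivity and a factor of at most $k^k\sqrt M$.

**Odd $k$.** Take $W=W_k+W_{-k}$, so that the largest terms in $W(0)$ cancel. For $p\in Q$ put
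$$u_p=\frac1{k\sqrt p},\qquad v_p=\frac k{\sqrt p}.$$

We first check positivity. Given $\mathbf r$, let
$$T=\{p\in Q: r_p=0\},\qquad z=\prod_{p\in Q\setminus T}c_{p,k}(r_p).$$
By the angle bound of Step 2, with $k$ in place of $n$, we have $\operatorname{Re}z\ge0$. For $p\in Q\setminus T$ the Gauss sum is purely imaginary, so $c_{p,-k}(r_p)=-\overline{c_{p,k}(r_p)}$. Hence
$$\operatorname{Re}C(\mathbf r)=\Bigl(\prod_{p\in T}(1+v_p)+(-1)^{k-|T|}\prod_{p\in T}(1-v_p)\Bigr)\operatorname{Re}z\ \ge\ 0,$$
because $|1-v_p|<1+v_p$. The case $T=Q$ also shows that $C(\mathbf 0)>0$.

For $D\subset Q$ write $u_D=\prod_{p\in D}u_p$ and $v_D=\prod_{p\in D}v_p$. As $k$ is odd, the factor contributed by $Q$ to (3) is
$$\frac{\prod_{p\in Q}(1+k\sqrt p)+\prod_{p\in Q}(1-k\sqrt p)}{\prod_{p\in Q}(1+v_p)+\prod_{p\in Q}(1-v_p)}
=k^k\sqrt M\ \frac{\sum_{|D|\text{ odd}}u_D}{\sum_{|D|\text{ even}}v_D}.$$
Every set of odd size arises by adding one element to a set of even size. Also $\sum_{p\in Q}u_p\le q^{-1/2}$ and $u_p\le v_p$. Therefore
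$$\sum_{|D|\text{ odd}}u_D\le\Bigl(\sum_{p\in Q}u_p\Bigr)\sum_{|D|\text{ even}}u_D\le q^{-1/2}\sum_{|D|\text{ even}}v_D .$$
So the factor is at most $k^k\sqrt{M/q}$, as required. $\blacksquare$

## References

1. P. Delsarte, *An algebraic approach to the association schemes of coding theory*, Philips Res. Rep. Suppl. 10 (1973).
2. S. Fan, A. Lott, Á. Magyar, M. Matolcsi and I. Z. Ruzsa, *On the van der Corput property for cubes*, arXiv:2611.05267 (2026).
3. K. Ford and M. R. Gabdullin, *Sets whose differences avoid squares modulo $m$*, Proc. Amer. Math. Soc. 149 (2021), 3669–3682; arXiv:2007.05774.
4. M. R. Gabdullin, *Sets in $\mathbb Z_m$ whose difference sets avoid squares*, Sb. Math. 209 (2018), no. 11, 1603–1610; arXiv:1610.04885.
5. T. Kamae and M. Mendès France, *Van der Corput's difference theorem*, Israel J. Math. 31 (1978), 335–342.
6. M. Matolcsi and I. Z. Ruzsa, *Difference sets and positive exponential sums. II: Cubic residues in cyclic groups*, Trudy Mat. Inst. Steklova 314 (2021), 145–151.
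7. OpenAI, *A power saving for square-difference-free sets*, preprint, 24 September 2026, github.com/openai/math.
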